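# The Full Scope of the Learning Channel: When Misspecified Models Invade a Rational Society

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Libgober give sufficient conditions for a rational society to be invaded by misspecified learners but not by agents with fixed beliefs. This paper gives exact conditions. When data identify the game being played, some model invades if and only if, in some game, the best symmetric Nash payoff falls below an assortativity-weighted average of the optimistic Stackelberg payoff and the efficient symmetric payoff. This holds for every strategy space and every level of assortativity. A finite model earns that average in every equilibrium at all but finitely many levels, and exceptional levels do occur. Without identifiability, a max-min formula replaces the criterion, and deciding whether invasion is possible is NP-hard.

## 1 Introduction

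A wrong view of the world can pay in a game, because it changes how opponents behave. A wrong *model* can pay in a further way: its adherents draw inferences, so their beliefs can suit the game they happen to face. He and Libgober (2023, henceforth HL) call this the *learning channel*. Their Theorem 1 builds a model that invades a rational society by learning the right commitment in each game. It also gives a condition under which no fixed belief can invade.

Both parts of that theorem are sufficient conditions, and both assume uniform matching. The construction also needs finitely many strategies, unique Stackelberg strategies with unique replies, and two identifiability conditions. Exactly when can a rational society be invaded, and how well can an invader do?

The message of this paper is that inference does more than tailor commitments. It also lets a model *discard its own bad equilibria*.

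### 1.1 Inference and the Elimination of Equilibria

Suppose some pattern of play would leave the mutants with a low payoff. Give their model a parameter that fits the resulting data almost perfectly, but holds that an untried strategy would do better. That pattern now undermines itself: the mutants who follow it come to believe they should deviate.

The difficulty is to do this for all unwanted patterns at once while preserving the wanted ones. Under assortative matching, one belief must explain the data from two kinds of matches, and may have to justify two different replies to the same strategy. I show that this can be done, apart from knife-edge cases. Choosing a model then amounts to choosing which data its adherents will accept.

### 1.2 Overview of the Results

Theorem 1 characterizes invasion for every assortativity and every strategy space. Of HL's additional hypotheses it keeps only situation identifiability, which can be weakened when assortativity is positive. It also shows that the natural upper bound on mutant fitness is attained at all but finitely many levels of assortativity. Example 2 shows that attainment at every level is false.

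Theorem 2 removes identifiability in finite games and allows any resident model. Theorem 3 characterizes when invasion requires inference. Proposition 2 treats the stability concept in the published version of HL (He and Libgober, 2025).

## 2 Environment and Stability Concept

The framework is that of HL, specialized to a rare mutant.

### 2.1 Objective Primitives

A symmetric two-player game has a strategy set $\mathbb A$ with at least two elements. The set $\mathcal G$ of *situations* is finite. A player who uses $a$ against $b$ in situation $G$ receives a consequence $y\sim F^\bullet(a,b,G)$ and utility $\pi(y)$.

Let $\mathcal P$ be the convex set of distributions over consequences that have a density and make $\pi$ integrable. All true and conjectured distributions lie in $\mathcal P$. Write $u(P)=\int\pi\,dP$, and assume $u$ is not constant. Call $P$ *top* if it maximizes $u$ on $\mathcal P$.

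Let $U_G(a,b)=u(F^\bullet(a,b,G))$, and let $\mathrm{BR}_G$ be the objective best-reply correspondence. As in HL, each situation has a best symmetric Nash equilibrium. Denote it by $(s_G,s_G)$ and its payoff by $v_G^{\rm NE}$.

### 2.2 Models and Equilibrium Zeitgeists

A *parameter* is a map $F:\mathbb A^2\to\mathcal P$, and a *model* is a set of parameters. A belief $\mu$ over parameters induces a best-reply correspondence $\mathrm{BR}_\mu$. Residents use a model $\Theta_A$, and a zero mass of mutants use $\Theta_B$. A mutant meets another mutant with probability $\lambda\in[0,1]$, the *assortativity*.

In a given situation, residents play $s$ against each other. Mutants play $a$ against residents, who reply with $b$, and play $c$ against each other. Call $(a,b,c)$ a *play*. Write $D$ for Kullback–Leibler divergence, and set $0\cdot\infty=0$.

An *equilibrium zeitgeist* (EZ) specifies, for each $G$, strategies $(s,a,b,c)$ and beliefs $\nu,\mu$ that satisfy two conditions.

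**(R)** The belief $\nu$ is concentrated on the minimizers over $\Theta_A$ of $D(F^\bullet(s,s,G)\,\|\,F(s,s))$. Also, $s\in\mathrm{BR}_\nu(s)$ and $b\in\mathrm{BR}_\nu(a)$.

**(M)** The belief $\mu$ is concentrated on the minimizers over $\Theta_B$ of the *loss*
$$(1-\lambda)\,D(F^\bullet(a,b,G)\,\|\,F(a,b))+\lambda\,D(F^\bullet(c,c,G)\,\|\,F(c,c)).$$
Also, $\mu$ *supports* the play, meaning that $a\in\mathrm{BR}_\mu(b)$ and $c\in\mathrm{BR}_\mu(c)$.

Say $\Theta_B$ *sustains* a play in $G$ if (M) holds for some $\mu$. No condition links different situations, so their solutions can be combined freely.

### 2.3 Invasion

In situation $G$, residents earn $U_G(s,s)$ and mutants earn $(1-\lambda)U_G(a,b)+\lambda U_G(c,c)$. *Fitness* averages these payoffs under a distribution $q\in\Delta(\mathcal G)$.

**Definition 1.** $\Theta_B$ *invades* under $q$ if an EZ exists and mutants have strictly higher fitness than residents in every EZ.

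HL call the resident *evolutionarily fragile* in this case. Unless stated otherwise, the resident is the *rational model* $\{F^\bullet(\cdot,\cdot,G):G\in\mathcal G\}$.

**Definition 2.** Situations are *identifiable* if $G\ne G'$ implies $F^\bullet(a,b,G)\ne F^\bullet(a,b,G')$ for all $(a,b)$ when $\lambda=0$, and for all $(a,b)$ with $a=b$ when $\lambda>0$.

At $\lambda=0$ this is HL's situation identifiability. Under identifiability, (R) says exactly that $\nu$ is correct, $(s,s)$ is a Nash equilibrium, and $b\in\mathrm{BR}_G(a)$.

### 2.4 Records

The *record* of a play in $G$ describes the mutants' data. With $P=F^\bullet(a,b,G)$ and $R=F^\bullet(c,c,G)$, it is the measure that puts weight $1-\lambda$ on $(a,b,P)$ and weight $\lambda$ on $(c,c,R)$. Its one or two atoms are its *entries*. The loss and the mutants' payoff depend only on the record.

For finite $A\subseteq\mathbb A$, let $\mathcal D(A)=\{F^\bullet(a,b,G):a,b\in A,\ G\in\mathcal G\}$. Call $\lambda\in(0,1)$ *regular for $A$* if $(P,R)\mapsto(1-\lambda)P+\lambda R$ is injective on $\mathcal D(A)^2$. Two distinct pairs have the same image for at most one $\lambda$. So all but finitely many $\lambda$ are regular.

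## 3 Learning Channel and the Fragility of Rationality

### 3.1 When Can a Rational Society Be Invaded?

The examples have two strategies and two consequences, worth 1 and 0. For $x>y$, let $\Gamma(z,x,y)$ be the situation in which the row player obtains the good consequence with the following probabilities.

| | opponent plays 1 | opponent plays 2 |
|---|---|---|
| **1** | $z$ | $x$ |
| **2** | $z$ | $y$ |

The only symmetric equilibrium is $(1,1)$. The pairs $(a,b)$ with $b\in\mathrm{BR}_G(a)$ are $(1,1)$, $(2,1)$ and $(1,2)$.

**Example 1.** Let $\lambda=0$, with the single situation $\Gamma(.4,.6,.2)$. HL's Stackelberg payoff breaks ties against the leader, so it equals $v^{\rm NE}=.4$ and their theorem does not apply. No singleton model invades. Whatever it plays against 1, residents may answer with 1, which leaves it with $.4$.

Now let $F_i$ agree with the truth, except that it assigns probability $.8$ to the profile $(i,1)$. Consider the model $\{F_1,F_2\}$. Data from $(1,1)$ select $F_2$, which recommends switching to 2. Data from $(2,1)$ select $F_1$, which recommends switching to 1. The play $(1,2,1)$ is sustained by $F_1$. So mutants earn $.6$ in every EZ. Inference is needed for invasion even though there is only one situation.

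The example suggests breaking ties in the leader's favor. Define
$$v_G^{\rm ST}=\sup\{U_G(a,b):b\in\mathrm{BR}_G(a)\},\qquad v_G^{\rm EF}=\sup_cU_G(c,c),$$
$$v_G(\lambda)=(1-\lambda)v_G^{\rm ST}+\lambda v_G^{\rm EF}.$$
Both suprema are at least $v_G^{\rm NE}$. Against residents who best respond, no mutant earns more than $v_G(\lambda)$.

**Theorem 1.** *Let $\mathbb A$ be arbitrary, and suppose situations are identifiable.*

1. *For every $\lambda\in[0,1]$, the following are equivalent.*
   - *(a) $v_G(\lambda)>v_G^{\rm NE}$ for some $G$.*
   - *(b) Some model invades under some full-support $q$.*
   - *(c) Some finite model invades under every full-support $q$.*
2. *Suppose the suprema are attained, by $(a_G,b_G)$ and $c_G$. For every $\lambda$ outside a finite subset of $(0,1)$, some finite model has an EZ and earns exactly $v_G(\lambda)$ in every situation of every EZ. There are no exceptional $\lambda$ unless $c_G=b_G\ne a_G$ for some $G$.*

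HL's Stackelberg payoff is at most $v_G^{\rm ST}$, so the case $\lambda=0$ contains the second part of their theorem. For $0<\lambda<1$, criterion (a) does not depend on $\lambda$. A rational society then escapes invasion exactly when, in every situation, its best symmetric equilibrium is both Stackelberg optimal and efficient among symmetric profiles.

One would like part 2 to hold at every $\lambda$. It does not.

**Example 2.** Let $\lambda=1/2$, with situations $G_1=\Gamma(.1,.6,.4)$, $G_2=\Gamma(.9,.7,.3)$ and $G_3=\Gamma(.15,.8,.2)$. These are identifiable. In $G_1$ and $G_3$, only the play $(1,2,2)$ attains $v_G(1/2)$. In $G_2$ that play yields $.5$, while $v_{G_2}(1/2)=.9$. Appendix B.2 shows that every model that sustains $(1,2,2)$ in $G_1$ and $G_3$ also sustains it in $G_2$. So no model, finite or infinite, guarantees the upper bound.

### 3.2 Invasion without Identifiability

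Without identifiability, a record that is desirable in one situation may be undesirable in another. Residents may also hold wrong beliefs.

Let $\mathbb A$ be finite, and allow any resident model for which (R) has a solution in every situation. Let $\mathcal R_G$ be the set of records in $G$ of tuples $(s,a,b,c)$ that satisfy (R) for some $\nu$. For $r\in\mathcal R_G$, let $\Delta_G(r)$ be the minimum of
$$(1-\lambda)U_G(a,b)+\lambda U_G(c,c)-U_G(s,s)$$
over such tuples with record $r$. These objects do not depend on the mutant model.

The *margin* of a model that has an EZ is its smallest fitness advantage across EZs. The model invades if and only if its margin is positive.

**Theorem 2.** *Suppose $\mathbb A$ is finite, no $F^\bullet(a,b,G)$ is top, and $\lambda$ is zero or regular for $\mathbb A$. The largest margin of any model is*
$$V=\max_S\ \sum_{G}q(G)\min_{r\in S\cap\mathcal R_G}\Delta_G(r),$$
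*where $S$ ranges over sets of records that meet every $\mathcal R_G$. A finite model attains $V$. In particular, some model invades if and only if $V>0$.*

The second hypothesis says only that no profile delivers a best consequence with certainty. Example 2 shows that the restriction on $\lambda$ cannot simply be dropped.

**Example 3.** Let $\lambda=0$, with situations $G=\Gamma(.4,.6,.2)$ and $G'=\Gamma(.4,.2,.1)$. Best replies are the same in both, so residents' beliefs do not matter. The two situations share the records of $(1,1)$ and $(2,1)$. If $S$ contains either record, mutants gain in neither situation. Otherwise they play $(1,2)$ in both, gaining $.2$ in $G$ and losing $.2$ in $G'$. So invasion is possible if and only if $q(G)>1/2$. Conditions (a) and (b) of Theorem 1 hold, but (c) fails.

No efficiently checkable criterion can replace the formula, unless P = NP.

**Proposition 1.** *Without identifiability, deciding whether some model invades the rational model is NP-hard, even with $\lambda=0$ and two consequences.*

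### 3.3 Necessity of the Learning Channel

Let $\mathbb A$ be finite. For a nonempty-valued correspondence $\beta:\mathbb A\rightrightarrows\mathbb A$, define
$$w_G^\beta=\min\{(1-\lambda)U_G(a,b)+\lambda U_G(c,c):a\in\beta(b),\ b\in\mathrm{BR}_G(a),\ c\in\beta(c)\}.$$
Call $\beta$ *viable* if this set is nonempty for every $G$. Let $\mathcal W\subseteq\mathbb R^{\mathcal G}$ be the convex hull of the vectors $w^\beta$ for viable $\beta$.

**Theorem 3.** *Suppose $\mathbb A$ is finite and situations are identifiable, and let $\lambda\in[0,1]$. There is a full-support $q$ under which some model invades but no singleton model does, if and only if both of the following hold.*

1. *$v_G(\lambda)>v_G^{\rm NE}$ for some $G$.*
2. *No $w\in\mathcal W$ satisfies $w\ge v^{\rm NE}$ and $w\ne v^{\rm NE}$.*

The treatment of singletons sharpens HL's separation argument. Their sufficient condition also excludes $w=v^{\rm NE}$, and so it fails in Example 1.

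### 3.4 Positive Mutant Shares

He and Libgober (2025) use uniform matching and a small positive mutant share $p_B$. Each group weights its two kinds of matches by the population shares, both in its loss and in its payoff. Say a model *invades at small shares* if, for all small enough $p_B>0$, an EZ exists and mutants have strictly higher fitness in every EZ. I consider their case of strategic certainty, in which agents know their opponents' strategies.

**Proposition 2.** *Suppose $\mathbb A$ is finite and situations are identifiable in the sense of $\lambda=0$.*

1. *If $v_G^{\rm ST}>v_G^{\rm NE}$ for some $G$, then one finite model invades at small shares under every full-support $q$.*
2. *Suppose that, for every $G$, $v_G^{\rm ST}=v_G^{\rm NE}$ and only symmetric profiles attain $v_G^{\rm ST}$. Then no finite model with finite divergences invades at small shares under a full-support $q$.*

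## 4 Related Literature

The framework and the question come from HL, whose inference rule follows Esponda and Pouzo (2016). The published version of HL keeps their construction and their sufficient condition for singletons. That construction makes a Stackelberg strategy seem dominant in each situation. Mine instead adds parameters whose only role is to destroy equilibria. Nyarko (1991) showed that misspecified inference can undermine each action in turn, and here that effect is used by design.

The benchmarks are familiar from work on preference evolution. Heifetz, Shannon and Spiegel (2007) establish the commitment value of distorted preferences. Robson (1990) and Dekel, Ely and Yilankaya (2007) use mutants who coordinate among themselves, and I borrow the device of indifferent mutants from the latter. Herold and Kuzmics (2009) allow preferences to depend on the opponent's type, whereas a mutant here holds one belief for all opponents. Von Stengel and Zamir (2010) study the role of tie-breaking in leadership payoffs. Fudenberg and Lanzani (2023) study the selection of misspecifications in decision problems.

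## 5 Concluding Discussion

When situations are identifiable, the only barrier to invasion is that residents already earn everything that commitment and coordination could offer. Without identifiability, there is a second barrier: a model must treat identical data identically.

Some questions remain open. I do not determine the best margin at the exceptional values of $\lambda$. Theorem 2 also leaves out infinite strategy sets, top distributions and $\lambda=1$. The constructed parameters need not be continuous in strategies, nor linear in them when $\mathbb A$ is a set of mixtures, and imposing either property could shrink the set of invaders. Finally, the results concern equilibrium zeitgeists and make no claim that learning converges to one.

## References

Dekel, E., J. Ely and O. Yilankaya (2007). Evolution of preferences. *Review of Economic Studies* 74, 685–704.

Esponda, I. and D. Pouzo (2016). Berk–Nash equilibrium: A framework for modeling agents with misspecified models. *Econometrica* 84, 1093–1130.

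Fudenberg, D. and G. Lanzani (2023). Which misspecifications persist? *Theoretical Economics* 18, 1271–1315.

He, K. and J. Libgober (2023). Evolutionarily stable (mis)specifications: Theory and applications. arXiv:2012.15007, version of February 10, 2023.

He, K. and J. Libgober (2025). Misspecified learning and evolutionary stability. *Journal of Economic Theory*, article 106082. arXiv:2509.16067.

Heifetz, A., C. Shannon and Y. Spiegel (2007). What to maximize if you must. *Journal of Economic Theory* 133, 31–57.

Herold, F. and C. Kuzmics (2009). Evolutionary stability of discrimination under observability. *Games and Economic Behavior* 67, 542–551.

Karp, R. (1972). Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 85–103.

Nyarko, Y. (1991). Learning in mis-specified models and the possibility of cycles. *Journal of Economic Theory* 55, 416–427.

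Robson, A. (1990). Efficiency in evolutionary games: Darwin, Nash and the secret handshake. *Journal of Theoretical Biology* 144, 379–396.

von Stengel, B. and S. Zamir (2010). Leadership games with convex strategy sets. *Games and Economic Behavior* 69, 446–457.

# Appendix

## A Implementing a Set of Records

I use Pinsker's inequality, the lower semicontinuity of $D(P\|\cdot)$ in total variation, and the bound
$$D(P\,\|\,(1-t)B+tB')\le D(P\|B)-\ln(1-t).\tag{1}$$

View a parameter as a table of *conjectures*, with own strategies as rows and opponent strategies as columns. There are three kinds of record.

- A *simple* record has one entry. This happens when $\lambda\in\{0,1\}$ or $a=b=c$.
- A *split* record has two entries in different columns, so $b\ne c$.
- A *stacked* record has two entries in the same column, so $b=c\ne a$. It is *even* if $P=R$ and *uneven* otherwise.

A record is *saturated* if the distribution in each of its entries is top.

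### A.1 Finitely Many Strategies

**Lemma 1.** *Let $A\subseteq\mathbb A$ be finite with $|A|\ge2$. Let $\mathcal R$ be the set of records of plays in $A^3$, over all situations, and let $S\subseteq\mathcal R$. Suppose $S$ contains no uneven record, or $\lambda$ is regular for $A$. Then there is a finite set $\Theta^0$ of maps $A^2\to\mathcal P$ with the following properties, where best replies are taken within $A$.*

- *(i) If the record of a play lies in $S$, then every loss minimizer supports the play.*
- *(ii) If the record of a play is neither in $S$ nor saturated, then the loss minimizer is unique and does not support the play.*
- *(iii) Every conjecture has payoff above $\inf u$ and is at least a positive multiple of each member of $\mathcal D(A)$. In particular, all losses are finite.*

*Proof.* Write $\mathcal D=\mathcal D(A)$. Say we are in the *pooling case* if $S$ contains an uneven record, so that $\lambda$ is regular.

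**Step 1: Perturbations.** The set $u(\mathcal P)$ is a nondegenerate interval. So we can choose $H\in\mathcal P$ whose payoff exceeds that of every non-top member of $\mathcal D$ and differs from that of $(1-\lambda)P+\lambda R$ for all $P,R\in\mathcal D$. Write $B_t=(1-t)B+tH$.

For $P\in\mathcal D$, the function $t\mapsto D(P\|P_t)$ is convex, vanishes at $0$, is positive for $t>0$, and is at most $-\ln(1-t)$. It is therefore continuous and strictly increasing on $[0,1)$. For small $\kappa\ge0$, let $P[\kappa]$ be the unique $P_t$ with $D(P\|P_t)=\kappa$. Then $t\to0$ as $\kappa\to0$.

We will fix a small $\delta>0$ and then a much smaller $\varepsilon>0$. In particular, each $P[\kappa]$ used below has $t<\delta$. If $0<\lambda<1$, also fix $\tau\in(1,1/\lambda)$.

**Step 2: The parameters.** Each $r\in\mathcal R$ receives one parameter from the following table, except for uneven records in the pooling case. The parameter is called *accepting* if $r\in S$ and *rejecting* otherwise.

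| Record | If $r\in S$ | If $r\notin S$ |
|---|---|---|
| simple, with entry $(a,b,P)$ | column $b$ is constant at $P[\varepsilon]$ | $F(a,b)=P$ |
| split | column $b$ is constant at $P[3\varepsilon]$, and column $c$ at $R[3\varepsilon]$ | $F(a,b)=P[\kappa]$ and $F(c,c)=R[\kappa']$ |
| stacked | column $b$ is constant at $R[\varepsilon]$ | $F(a,b)=P$ and $F(b,b)=R[\tau\varepsilon]$ |

In the split row, each of $\kappa,\kappa'$ equals $4\varepsilon$ if the corresponding entry has weight below $1/2$, and $2\varepsilon$ otherwise.

The remaining cells are filled as follows. In a rejecting parameter, the rest of a column containing an entry with distribution $B$ equals $B_\delta$, taking $B=R$ for a stacked record. In every parameter, columns that contain no entry are constant at $H$.

In the pooling case, add one *pooled* parameter for each triple $(b,P,R)$ that occurs in an uneven record. Let $M=(1-\lambda)P+\lambda R$. The distributions $M$ and $M_\delta$ have different payoffs. In column $b$, put the better of the two in row $b$ and in each row $a$ for which the record with entries $(a,b,P),(b,b,R)$ lies in $S$. Put the worse one in the other rows. All other columns are constant at $H$. By regularity, $M\notin\mathcal D$, and different pairs $(P,R)$ give different $M$.

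Call the conjectures displayed in the table *sharp*. The *base* of $P[\kappa]$, including $P=P[0]$, is $P$. For small $\delta$, all other conjectures lie in a finite set that is disjoint from $\mathcal D$ and does not depend on $\varepsilon$.

**Step 3: Uneven records in the pooling case.** Fix such a record, and let $\ell^*=(1-\lambda)D(P\|M)+\lambda D(R\|M)$, which is finite. If column $b$ were constant at $B$, the loss would be
$$(1-\lambda)D(P\|B)+\lambda D(R\|B)=\ell^*+D(M\|B).$$

By (1), the pooled parameter of $(b,P,R)$ has loss at most $\ell^*-\ln(1-\delta)$. In any other parameter, column $b$ consists of distributions $B_t$ with $t\le\delta$, for a single $B$. This $B$ is $H$, a member of $\mathcal D$, or a different pooled distribution, so $B\ne M$. By lower semicontinuity, the loss of that parameter stays above $\ell^*$ by a fixed amount as $\delta\to0$, uniformly in $\varepsilon$.

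Fix $\delta$ small enough that the pooled parameter is the unique minimizer at each such record. By construction, it supports the play exactly when the record lies in $S$.

**Step 4: All other records.** Say a parameter *matches* a record if, at each entry, its conjecture is sharp and its base is the entry's distribution. A matching parameter has loss $O(\varepsilon)$, and each record is matched by its own parameter. By Pinsker's inequality, non-matching parameters have loss bounded away from zero as $\varepsilon\to0$. So for small $\varepsilon$ it suffices to compare matching parameters.

- *Simple $r$.* Its own parameter has loss $\varepsilon$ if $r\in S$, and $0$ otherwise. Matching accepting parameters have loss at least $\varepsilon$. The rejecting parameter of another record can match only if $0<\lambda<1$. In that case the entry of $r$ is a symmetric profile, so this parameter has loss at least $\min(2,\tau)\varepsilon>\varepsilon$.
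- *Split $r$.* Matching accepting parameters have loss $3\varepsilon$. If $r\notin S$, its own parameter has loss below $3\varepsilon$. The only other rejecting parameter that can match belongs to the record with the same entries and interchanged weights, when $\lambda\ne1/2$. It puts $4\varepsilon$ on the heavier entry of $r$, so its loss exceeds $3\varepsilon$.
- *Stacked $r$.* Matching accepting parameters have loss at least $\varepsilon$. If $r\notin S$, its own parameter has loss $\lambda\tau\varepsilon<\varepsilon$. No other rejecting parameter matches.

Thus, if $r\in S$, all minimizers are accepting. Their columns are constant, so they support every play.

If $r\notin S$, its own parameter is the unique minimizer. Suppose $r$ is simple or split and is not saturated. Then some entry has a non-top distribution $B$. Its cell holds $B_t$ with $t<\delta$, while the rest of its column holds the strictly better $B_\delta$. Suppose instead that $r$ is stacked. Then $u(P)\ne u(R[\tau\varepsilon])$ for small $\varepsilon$, because $u(H)\ne u(R)$. So $a$ and $b$ are not both best replies to $b$. In either case the play is not supported. This proves (i) and (ii).

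**Step 5: Smoothing.** Let $Q$ be the average of $\mathcal D\cup\{H\}$, so that $u(Q)>\inf u$. Replace every conjecture $B$ by $(1-\eta)B+\eta Q$. This preserves all best replies and gives (iii).

By (1) and lower semicontinuity, each loss converges to its former value as $\eta\to0$. There are finitely many records and parameters, and each former minimum was finite. So for small $\eta$, every new minimizer comes from an old one, and (i) and (ii) continue to hold. ∎

### A.2 Arbitrary Strategy Spaces

**Lemma 2.** *Suppose situations are identifiable. Fix a finite $A\subseteq\mathbb A$ with $|A|\ge2$, and a target play $x_G\in A^3$ for each $G$. Suppose no target has an uneven record, or $\lambda$ is regular for $A$. Then some finite model sustains $x_G$ in each $G$, and every play it sustains in $G$ pays mutants at least as much as $x_G$.*

*Proof.* Apply Lemma 1 to the set $S$ of target records. By identifiability, each record arises in only one situation. So a record that arises in $G$ and lies in $S$ is the record of $x_G$.

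We extend the parameters to $\mathbb A^2$. In columns $b\in A$, fill the rows outside $A$ with a distribution whose payoff is below that of every conjecture in $\Theta^0$. One exists by (iii).

For the other columns, fix distinct $d_1,d_2\in A$. Given $b\notin A$, let $\mathcal D_b=\{F^\bullet(d_i,b,G):i=1,2,\ G\in\mathcal G\}$. Let $B$ be the average of the members of $\mathcal D_b$ and of two distributions with different payoffs. Then $\inf u<u(B)<\sup u$, and $D(P\|B)<\infty$ for all $P\in\mathcal D_b$. Choose $B^-$ with $u(B^-)<u(B)$.

Next choose $k<\sup u$ that is at least $u(B)$ and at least the payoff of every non-top member of $\mathcal D_b$. Take a distribution with payoff above $k$, and condition it on $\{\pi>k\}$ to obtain $B^+$. Every non-top $P\in\mathcal D_b$ gives positive probability to $\{\pi\le k\}$. Hence
$$u(B^+)>u(B),\qquad D(P\|B^+)>D(P\|B)\quad\text{for all non-top }P\in\mathcal D_b.\tag{2}$$
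These inequalities survive if we mix a little of $B$ into $B^+$, which makes the divergences finite.

For $i=1,2$, let the *completion* $T^i$ fill each column $b\notin A$ with $B^+$ in row $d_i$, with $B$ in the other row of $\{d_1,d_2\}$, and with $B^-$ elsewhere. The model consists of all combinations of a member of $\Theta^0$ with a completion.

Under every belief, best replies lie in $A$. So each $x_G$ is sustained, by (i). Conversely, suppose $(a,b,c)$ is sustained in $G$, so that $a,c\in A$.

If $b\in A$, then by (ii) the record is either that of $x_G$ or saturated. In both cases the play pays at least as much as $x_G$.

If $b\notin A$, then $a=d_i$ for some $i$. The first term of the loss depends only on the completion, and the second only on the member of $\Theta^0$. Both have finite minima, so each term with positive weight is minimized separately. This has two implications.

- If $\lambda<1$, then $P=F^\bullet(a,b,G)$ is top. Otherwise (2) selects the completion other than $T^i$, under which $d_i$ is not a best reply.
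- If $\lambda>0$, the belief over $\Theta^0$ sustains $(c,c,c)$. By (ii), either $R=F^\bullet(c,c,G)$ is top, or the simple record $(c,c,R)$ is the record of $x_G$.

So the play is either saturated, or pays at least $u(R)$ while $x_G$ pays exactly $u(R)$. ∎

## B Proofs of Results from the Main Text

### B.1 Proof of Theorem 1

*Part 1.* Clearly (c) implies (b).

Suppose (a) fails, and take any mutant model with an EZ. Replacing $s$ by $s_G$ in each situation gives another EZ. In it, residents earn $v_G^{\rm NE}$ and mutants earn at most $v_G(\lambda)\le v_G^{\rm NE}$. So (b) fails.

Now suppose (a) holds at $G^*$, and write $s=s_{G^*}$. At least one of two cases applies.

- We have $\lambda<1$, and $U_{G^*}(a,b)>U_{G^*}(s,s)$ for some $a$ and some $b\in\mathrm{BR}_{G^*}(a)$. Then $b\ne s$, since $s$ is a best reply to itself. Set $x_{G^*}=(a,b,s)$.
- We have $\lambda>0$, and $U_{G^*}(c,c)>U_{G^*}(s,s)$ for some $c$. Then $c\ne s$. Set $x_{G^*}=(s,s,c)$.

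In every other situation, set $x_G=(s_G,s_G,s_G)$. No target has a stacked record, so Lemma 2 applies at every $\lambda$, with any finite $A$ that contains the target strategies. The targets, together with the $s_G$, form an EZ. In every EZ, residents earn at most $v_G^{\rm NE}$. Mutants earn at least $v_G^{\rm NE}$, and strictly more in $G^*$. This gives (c).

*Part 2.* Take $x_G=(a_G,b_G,c_G)$, and fix a finite $A$ with at least two elements that contains these strategies. The set $A$ does not depend on $\lambda$. Lemma 2 applies if $\lambda\in\{0,1\}$, if $\lambda$ is regular for $A$, or if no $G$ has $c_G=b_G\ne a_G$. The targets form an EZ. In every EZ, mutants earn at least $v_G(\lambda)$, and hence exactly that amount. ∎

### B.2 Details Behind Example 2

For a parameter $F$, let $\xi$ and $\zeta$ be its probabilities of the good consequence at $(1,2)$ and $(2,2)$. Let $L_i(F)$ be its weighted expected log-likelihood at the play $(1,2,2)$ in $G_i$. Minimizing the loss means maximizing $L_i$.

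A parameter with $\xi$ or $\zeta$ in $\{0,1\}$ has infinite loss in all three situations. If all parameters are of this kind, the belief that works in $G_1$ also works in $G_2$. Otherwise we may discard them. For the remaining parameters,
$$L_2=\tfrac12(L_1+L_3),\qquad g:=L_3-L_1=\tfrac1{10}\Big(\ln\tfrac{\xi}{1-\xi}-\ln\tfrac{\zeta}{1-\zeta}\Big).$$

A belief supports $(1,2,2)$ exactly when $\xi-\zeta$ has mean zero. Suppose the play is sustained in $G_1$ and $G_3$. Then some maximizer $F$ of $L_1$ has $g(F)\ge0$, and some maximizer $F'$ of $L_3$ has $g(F')\le0$. Adding $L_1(F)\ge L_1(F')$ and $L_3(F')\ge L_3(F)$ gives $g(F')\ge g(F)$. So both are zero, and
$$L_3(F)=L_1(F)\ge L_1(F')=L_3(F').$$
Thus $F$ maximizes both $L_1$ and $L_3$, and hence $L_2$. Since $\xi=\zeta$ under $F$, it sustains the play in $G_2$. ∎

### B.3 Proof of Theorem 2

Given a model, let $S$ be the set of records of the plays it sustains, over all situations.

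If $0<\lambda<1$, a record determines both the loss and the two best-reply conditions in (M). So every play with a record in $S$ is sustained. If $\lambda=0$, a record determines the loss and $(a,b)$. So every play with a record in $S$ is sustained after possibly changing $c$, which affects neither (R) nor payoffs.

Therefore the model has an EZ if and only if $S$ meets every $\mathcal R_G$. Because situations can be combined freely, its margin is then
$$\sum_Gq(G)\min_{r\in S\cap\mathcal R_G}\Delta_G(r)\le V.$$

Conversely, apply Lemma 1 with $A=\mathbb A$ to a maximizing $S$. No record is saturated, so the resulting finite model sustains exactly the records in $S$. Its margin is $V$. ∎

### B.4 Proof of Proposition 1

It is NP-complete to decide whether a graph $(N,E)$ has a vertex cover of size at most $k$ (Karp, 1972). We may assume $E\ne\emptyset$ and $1\le k<|N|$.

Let $\mathbb A=N\cup\{0,*\}$ and $\mathcal G=N\cup E$. Write $j\in G$ if $G$ is the vertex $j$ or an edge containing $j$. Measure the probability of the good consequence in tenths. It equals 1, with three exceptions:

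- $*$ earns 2 against any vertex.
- A vertex $j\in G$ earns 5 against $*$.
- $0$ earns 6 against $0$ in vertex situations, and 3 in edge situations.

Let $q$ be proportional to weight 1 on each vertex and $(k+\frac12)/(2|E|)$ on each edge. I use these unnormalized weights below.

Under any resident belief, the best reply to a vertex is $*$, the best reply to $0$ is $0$, and every best reply to $*$ is a vertex. So $s=0$, and residents learn only whether the situation is a vertex or an edge. The possible records are $(0,0,6)$, $(0,0,3)$, $(j,*,5)$, $(j,*,1)$ and $(*,j,2)$.

Apply Theorem 2. Mutants never gain in a vertex situation, and their total gain from edge situations is at most $k+\frac12$. A set $S$ with a positive margin must therefore exclude three kinds of record.

- With $(0,0,3)$, no edge situation yields a gain.
- With $(j,*,1)$, mutants lose 5 in each of $|N|-1\ge k$ vertex situations.
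- With $(*,j,2)$, they lose at least 4 in every vertex situation, since residents there may believe that the situation is $j$.

For $S$ to meet $\mathcal R_G$ at every edge, the set $C=\{j:(j,*,5)\in S\}$ must then be a vertex cover. The margin is at most $k+\frac12-|C|$. For any cover $C$, this value is attained by $S=\{(0,0,6)\}\cup\{(j,*,5):j\in C\}$. So $V>0$ if and only if a cover of size at most $k$ exists. ∎

### B.5 Proof of Theorem 3

By Theorem 1, condition 1 is equivalent to the existence of an invader under any given full-support $q$.

Every nonempty-valued $\beta$ is the best-reply correspondence of some singleton: use a higher-payoff conjecture when $a\in\beta(b)$ and a lower-payoff one otherwise. This singleton has an EZ if and only if $\beta$ is viable, and its margin is then $q\cdot(w^\beta-v^{\rm NE})$.

Let $Z$ be the matrix whose rows are $w^\beta-v^{\rm NE}$ for viable $\beta$. After rescaling, some full-support $q$ repels all singletons if and only if the system $Zq\le0$, $q\ge\mathbf 1$ is feasible. By Farkas' lemma, it is infeasible if and only if some $y\ge0$ has $y^\top Z\ge0$ and $y^\top Z\ne0$. Normalizing $y$ to sum to one shows that this is exactly the failure of condition 2. ∎

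### B.6 Proof of Proposition 2

For $p_B<1$, identifiability makes residents' beliefs correct, so the restrictions on $s$ and $b$ are unchanged. Consider a finite model with finite divergences. For small $p_B$, each minimizer of the mutants' loss at a play also minimizes the $\lambda=0$ loss at that play. The fitness difference at given strategies differs from its $\lambda=0$ value by $O(p_B)$.

*Part 1.* Apply Lemma 1 with $A=\mathbb A$ and $\lambda=0$, letting $S$ contain one record that attains $v_G^{\rm ST}$ for each $G$. By (iii), the model has finite divergences and rules out no possible consequence, as strategic certainty requires.

For small $p_B$, property (i) shows that an EZ exists. Property (ii) and identifiability show that $U_G(a,b)=v_G^{\rm ST}$ in every EZ. The mutants' advantage is therefore at least $\sum_Gq(G)(v_G^{\rm ST}-v_G^{\rm NE})-O(p_B)$, which is positive for small $p_B$.

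*Part 2.* Suppose such a model invades. For small $p_B$, take an EZ with $s=s_G$ in each situation. Any shortfall of $U_G(a,b)$ below $v_G^{\rm ST}$ would outweigh the $O(p_B)$ term. So $U_G(a,b)=v_G^{\rm ST}$ in every situation, and hence $a=b$.

The mutants' belief is then concentrated on minimizers of $D(F^\bullet(b,b,G)\|F(b,b))$, which is the loss of the play $(b,b,b)$. Replacing $c$ by $b$ thus gives another EZ. In it, every match pays $v_G^{\rm NE}$, so the two groups have equal fitness. This contradicts invasion. ∎
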